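\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newproof{pf}{Proof}

\begin{document}
\begin{frontmatter}
\title{A short proof of the $\Delta+C$ bound for distant set distinguishing edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $r$-adjacent strong chromatic index $\chi'_{a,r}(G)$ is the smallest number of colours
in a proper edge colouring of $G$ under which any two vertices at distance at most $r$ see
different sets of colours. Przyby{\l}o proved that
$\chi'_{a,r}(G)\leq\Delta+\varepsilon^{-2}(7r+200)+r+6$ for graphs of sufficiently large
maximum degree $\Delta$ and minimum degree at least $\varepsilon\Delta$. His argument has
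two random stages and relies on the Chernoff Bound, Talagrand's Inequality and the Local
Lemma. We give a short counting proof, in which all the edges to be recoloured are chosen at
once, as a transversal of a family of stars. It needs only Vizing's Theorem and Euler tours,
and it yields the stronger bound
$\chi'_{a,r}(G)\leq\Delta+\lceil 5(r+2)/\varepsilon\rceil+r+4$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Zhang, Liu and Wang~\cite{Zhang} asked how many colours a proper edge colouring needs if
neighbours are to be told apart by the colours around them. Let $G=(V,E)$ be a finite simple
graph with no isolated edge, of maximum degree $\Delta$ and minimum degree $\delta$. Write
$E_v$ for the set of edges at a vertex $v$. The \emph{palette} of $v$ under an edge colouring
$c$ is
$$S_c(v):=c(E_v)=\{c(e):e\in E_v\}.$$
The \emph{adjacent strong chromatic index} $\chi'_a(G)$ is the smallest number of colours in a
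proper edge colouring which gives different palettes to the two ends of each edge.

\begin{conjecture}[\cite{Zhang}]
If $G$ is connected and is neither $K_2$ nor $C_5$, then $\chi'_a(G)\leq\Delta+2$.
\end{conjecture}

Balister, Gy\H{o}ri, Lehel and Schelp~\cite{BalGLS} settled the bipartite and subcubic cases.
Hatami~\cite{Hatami} was the first to come within an additive constant of the conjecture,
with the bound $\Delta+300$ for $\Delta>10^{20}$. Joret and Lochet~\cite{JoretLochet} later
lowered this to $\Delta+19$ for large $\Delta$.

Two distinct vertices are \emph{$r$-neighbours} if their distance is at most $r$. Requiring
different palettes for all pairs of $r$-neighbours defines the \emph{$r$-adjacent strong
chromatic index} $\chi'_{a,r}(G)$, also called the \emph{$r$-distant set distinguishing index};
see~\cite{Akbari,Przybylo} for its history. Przyby{\l}o~\cite{Przybylo} showed that for
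$r\geq3$ no bound of the form $\Delta+C$ can hold without a condition on $\delta$, and
proposed that a mild one is enough.

\begin{conjecture}[\cite{Przybylo}]\label{DistantConjecture}
Given $r$, there are $\delta_0$ and $C$ such that all graphs with $\delta\geq\delta_0$ and
no isolated edge satisfy $\chi'_{a,r}(G)\leq\Delta+C$.
\end{conjecture}

He obtained the bound $(1+o(1))\Delta$ for $\delta\geq r+2$ and, as his main result,
confirmed the conjecture when $\delta$ is linear in $\Delta$.

\begin{theorem}[\cite{Przybylo}]\label{OldBound}
Let $\varepsilon\in(0,1]$ and let $r$ be a positive integer. If $G$ has no isolated edge,
$\delta\geq\varepsilon\Delta$, and $\Delta$ is large enough in terms of $\varepsilon$ and $r$,
then
$$\chi'_{a,r}(G)\leq\Delta+\varepsilon^{-2}(7r+200)+r+6.$$
\end{theorem}

The proof in~\cite{Przybylo} uncolours edges at random and then restores the colours at
vertices which lost too many. Three applications of Talagrand's Inequality show that the
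vertices left with too few uncoloured edges are sparse, and a second random stage repairs
them. The palettes from the first stage must differ by a margin large enough to survive this
repair, and each stage ends with the Local Lemma.

The purpose of this note is to prove Theorem~\ref{OldBound} with none of these steps. We
forbid, in advance, every set of edges whose uncolouring would make the palettes of two
$r$-neighbours equal, and show by one count that a suitable subgraph of bounded degree contains
no forbidden set. The constant improves as a by-product, see Theorem~\ref{MainBound}.
An improved bound on $\chi'_{a,r}$ was also announced in a talk by Kwa\'sny~\cite{Kwasny}.
We have not seen its precise statement or proof, and claim no priority for the value of the
constant.

\section{Counting Lemma and Upper Bound}

We use Vizing's Theorem~\cite{Vizing}: a simple graph of maximum degree at most $D$ has a
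proper edge colouring with $D+1$ colours. Our other tool is a special case of a theorem of
Wanless and Wood~\cite[Theorem~3]{WanlessWood}, based on the counting method of
Rosenfeld~\cite{Rosenfeld}. We include its proof, so that the whole argument is on display.
A \emph{transversal} of a family of disjoint sets consists of exactly one element from each
of them.

\begin{lemma}\label{TransversalLemma}
Let $\mathcal{B}$ be a finite family of pairwise disjoint sets of size $m\geq2$, and put
$x=2/m$. Let $\mathcal{F}$ be a finite family of non-empty sets such that
\begin{equation}\label{WeightCondition}
\sum_{F\in\mathcal{F}:\,F\cap B\neq\emptyset}x^{|F|}\leq1
\qquad\text{for every } B\in\mathcal{B}.
\end{equation}
Then some transversal of $\mathcal{B}$ contains no member of $\mathcal{F}$.
\end{lemma}

\begin{pf}
Call a set \emph{good} if it contains no member of $\mathcal{F}$, and for
$\mathcal{A}\subseteq\mathcal{B}$ let $n(\mathcal{A})$ be the number of good transversals of
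$\mathcal{A}$. As $n(\emptyset)=1$, it suffices to prove, by induction on $|\mathcal{A}|$, that
$$n(\mathcal{A}\setminus\{B\})\leq x\,n(\mathcal{A})
\qquad\text{whenever } B\in\mathcal{A}\subseteq\mathcal{B}.$$
Put $\mathcal{A}'=\mathcal{A}\setminus\{B\}$. Extending the good transversals of
$\mathcal{A}'$ by an element of $B$ gives $m\,n(\mathcal{A}')$ transversals of $\mathcal{A}$.
An extension which is not good contains some $F\in\mathcal{F}$ that meets $B$. Fix such an
$F$. It meets exactly $|F|-1$ members of $\mathcal{A}'$, and an extension $T\supseteq F$ is
determined by $T\setminus F$, which is a good transversal of the other members of
$\mathcal{A}'$. By $|F|-1$ applications of the induction hypothesis, at most
$x^{|F|-1}n(\mathcal{A}')$ extensions contain $F$. Summing over $F$ and
using~(\ref{WeightCondition}), we get
$n(\mathcal{A})\geq(m-1/x)\,n(\mathcal{A}')=n(\mathcal{A}')/x$.
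$\blacksquare$
\end{pf}

\begin{theorem}\label{MainBound}
For every $\varepsilon\in(0,1]$ and every positive integer $r$ there is $\Delta_0$ such that
$$\chi'_{a,r}(G)\leq\Delta+\left\lceil\frac{5(r+2)}{\varepsilon}\right\rceil+r+4$$
for all graphs $G$ with $\Delta\geq\Delta_0$ and $\delta\geq\varepsilon\Delta$.
\end{theorem}

The additive constant is less than $\varepsilon^{-1}(5r+10)+r+5$, so Theorem~\ref{MainBound}
implies Theorem~\ref{OldBound}.

The plan of giving new colours to a subgraph of bounded degree is Hatami's~\cite{Hatami}, and
is also followed in~\cite{Przybylo}. The argument closest to ours is that of Joret and
Lochet~\cite{JoretLochet} for $r=1$. There each vertex of large degree selects two of its
edges, the number of edges selected towards any vertex is capped, and a given neighbour is
seen to rule out at most one selection. They analyse an algorithm with five types of bad
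events by entropy compression, and note that the Local Cut Lemma could be used instead.
Choosing edges as an independent transversal goes back at least to Alon~\cite{Alon}. What we
add is the formulation by fixed forbidden sets, together with the estimate in
Claim~\ref{ConflictClaim} below, which handles all distances at once.

\section{Proof of Theorem~\ref{MainBound}}

Fix $\varepsilon$ and $r$, and set
$$k=r+2,\qquad \ell=\left\lceil\frac{5k}{\varepsilon}\right\rceil,\qquad
m=\left\lfloor\frac{\varepsilon\Delta}{2k}\right\rfloor,\qquad x=\frac{2}{m}.$$
Asymptotic notation refers to $\Delta\to\infty$, with constants depending only on
$\varepsilon$ and $r$. In particular $x=O(1/\Delta)$, and we may assume that $m\geq2$.

Let $c$ be a proper edge colouring of $G$ with $\Delta+1$ colours. Orient $G$ so that the
indegree and outdegree of each vertex differ by at most one. (Join a new vertex to all
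vertices of odd degree and follow an Euler tour of each component.) Every outdegree is then at
least $\lfloor\delta/2\rfloor\geq km$, and every indegree is at most $(\Delta+1)/2$.
At each vertex $v$:
\begin{itemize}
\item choose $k$ disjoint sets of $m$ edges leaving $v$, called \emph{bundles};
\item split the edges entering $v$ as evenly as possible into $\ell$ \emph{groups}.
\end{itemize}
All bundles are pairwise disjoint, and each edge lies in exactly one group. We shall apply
Lemma~\ref{TransversalLemma} to the family of bundles, with $\mathcal{F}$ consisting of the
following sets.
\begin{itemize}
\item A \emph{collision} is a set of two edges from the same group.
\item A \emph{conflict} for an ordered pair $(u,v)$ of $r$-neighbours is a set
$F\subseteq E_u\cup E_v$ with
$$|F\setminus E_u|\geq k\qquad\text{and}\qquad c(E_u\setminus F)=c(E_v\setminus F).$$
\end{itemize}
Call $x^{|F|}$ the \emph{weight} of $F$, and fix a bundle $B$.

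\begin{claim}\label{CollisionClaim}
The collisions meeting $B$ have total weight at most $4/5+o(1)$.
\end{claim}

\begin{pf}
An edge shares its group with at most
$\Delta/(2\ell)\leq\varepsilon\Delta/(10k)<(m+1)/5$ other edges. The total weight is
therefore at most $m\cdot\frac{m+1}{5}\cdot\frac{4}{m^2}=4/5+o(1)$.
$\blacksquare$
\end{pf}

\begin{claim}\label{ConflictClaim}
The conflicts meeting $B$ have total weight $O(1/\Delta)$.
\end{claim}

\begin{pf}
A conflict $F$ for a given pair $(u,v)$ is determined by $X=F\cap E_u$. Indeed, since $c$ is
proper, $F\cap E_v$ consists of exactly those edges at $v$ whose colours are not in
$c(E_u\setminus X)$. Moreover $|F|\geq|X|+k$ and $x\leq1$. Hence the conflicts for $(u,v)$
have total weight at most
$$\sum_{X\subseteq E_u}x^{|X|+k}=x^k(1+x)^{|E_u|}\leq x^ke^{x\Delta}=O(\Delta^{-r-2}).$$
If one of them meets $B$, then $u$ or $v$ is among the $m+1$ vertices of the star $B$. Each
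vertex has at most $r\Delta^r$ $r$-neighbours, so only $O(\Delta^{r+1})$ pairs $(u,v)$
contribute.
$\blacksquare$
\end{pf}

By the two claims, (\ref{WeightCondition}) holds once $\Delta$ is large enough. Thus the
bundles have a transversal $T$ containing no collision and no conflict. At each vertex,
exactly $k$ edges of $T$ leave and at most $\ell$ enter, at most one from each group. By
Vizing's Theorem we can recolour $T$ properly with $k+\ell+1$ new colours. The result is a
proper edge colouring $c'$ of $G$ with at most $\Delta+k+\ell+2=\Delta+\ell+r+4$ colours.

Suppose that $S_{c'}(u)=S_{c'}(v)$ for two $r$-neighbours, named so that no edge is directed
from $v$ to $u$. Let $F=T\cap(E_u\cup E_v)$. The $k$ edges of $T$ leaving $v$ lie in
$F\setminus E_u$, and comparing the old colours in the two palettes gives
$c(E_u\setminus F)=c(E_v\setminus F)$. So $F$ is a conflict contained in $T$. This
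contradiction proves Theorem~\ref{MainBound}.
$\blacksquare$

\section{Comments}

For regular graphs we may take $\varepsilon=1$, which replaces the constant $8r+206$
of~\cite{Przybylo} by $6r+14$.

\begin{corollary}
For each positive integer $r$, all $d$-regular graphs $G$ with $d$ large enough satisfy
$\chi'_{a,r}(G)\leq d+6r+14$.
\end{corollary}

The minimum degree was needed only to form the bundles. If we form them just at the vertices
of degree at least $\varepsilon\Delta$, the same proof distinguishes all pairs of
$r$-neighbours among these vertices, in any graph with $\Delta\geq\Delta_0$. It does not
settle Conjecture~\ref{DistantConjecture}: if each vertex in the larger side of
$K_{\delta,\Delta}$ selects an edge, then some vertex meets at least $\Delta/\delta$ selected
edges, and the number of new colours is unbounded when $\delta=o(\Delta)$.

Finally, the proof carries over to the total colourings studied in~\cite{PrzybyloTotal}, where
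the palette of a vertex also includes its own colour. Start from a proper total colouring $c$
with the minimum number $\chi''(G)$ of colours, and in the definition of a conflict require
$c(E_u\setminus F)\cup\{c(u)\}=c(E_v\setminus F)\cup\{c(v)\}$. Then $F\cap E_u$ still
determines $F$, so under the hypotheses of Theorem~\ref{MainBound} all $r$-neighbours can be
distinguished with $\chi''(G)+\lceil5(r+2)/\varepsilon\rceil+r+3$ colours.

\end{document}
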